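\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathcal P}}
\def\GG{{\mathcal G}}
\def\FF{{\mathcal F}}
\def\e{\varepsilon}
\def\G{\Gamma}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bernstein's problem in several variables]{Bernstein's problem on weighted
polynomial approximation in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the real line, failure of weighted polynomial approximation is always
detected by a bounded point evaluation (Akhiezer, Mergelyan) and by a discrete
sequence (de Branges, Poltoratski). We prove that both principles are false in
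$\R^d$, $d\geq2$. In fact, the approximable functions supported in a ball may
form an arbitrary closed subspace. In particular, there is a smooth weight for
which polynomials are dense on every proper closed subset of $\R^d$ but not on
$\R^d$. Such weights exist in every non-quasianalytic growth class, and this is
sharp.
\end{abstract}

\maketitle

\section{\bf Introduction}

By a \emph{weight} on $\R^d$ we mean a continuous function $W\geq1$ that
outgrows every polynomial. The real continuous functions $f$ with $f=o(W)$ at
infinity form a Banach space $C_W$ under the norm
$$\|f\|_W=\sup_{\R^d}\frac{|f|}{W}.$$
Let $X_W$ be the closure of polynomials in this space. Bernstein's problem
\cite{Be} is to decide when $X_W=C_W$.

For $d=1$ there are two general answers, see \cite{A,K,L,M}. The first one
involves the Hall majorant
$$M_W(\zeta)=\sup\{|P(\zeta)|:\ P\text{ is a polynomial},\ |P|\leq W
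\text{ on }\R^d\},\qquad\zeta\in\C^d.$$
Suppose that $d=1$ and $X_W\neq C_W$. Then the following is true.
\begin{itemize}
\item[(A)] $M_W$ is finite on $\C$, and each element of $X_W$ extends to an
entire function. This is the theory of Hall, Akhiezer and Mergelyan
\cite{H,A,M}; see also \cite[Theorem C]{BS}.
\item[(B)] Approximation fails already on a discrete sequence. This is
de Branges' theorem \cite{dB}. In the form given to it by Poltoratski \cite{P},
there is a balanced sequence $\{\lambda_n\}$ of zero density whose
characteristic sequence $\{p_n\}$ satisfies $\sum W(\lambda_n)e^{p_n}<\infty$.
\end{itemize}
Thus a proper closure is very small: it has infinite codimension and contains no
non-zero function with compact support. Moreover, density is not affected when
$W$ is multiplied by a power of $1+|x|$.

Much less is known for $d\geq2$. Sufficient conditions for density come from
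quasianalyticity \cite{N,dJ}. For the closely related moment problem, examples of
Berg and Thill \cite{BT} and of Schm\"udgen \cite{S} separate several notions of
determinacy that coincide on the line; see the survey \cite{PS}. Kimsey and
Putinar \cite{KP} give variational criteria of indeterminacy and discuss their
relation to point evaluations. In $L^p$-norms point evaluations are easily
destroyed, by taking the product of a measure on $\R$ with Lebesgue measure on
an interval. This device has no effect on the uniform norm, because each
horizontal line keeps its own evaluations. To our knowledge, it has not been
decided whether non-density in $C_W$ must produce a non-real point with
$M_W<\infty$, or a discrete set on which approximation fails.

We answer both questions in the negative, and show that the closure obeys no
local restrictions at all. Theorem \ref{main} says that \emph{every} closed
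subspace of functions supported in a ball is cut out by $X_W$ for some smooth
weight $W$, with $M_W=\infty$ at all non-real points. The weight can be taken
larger than any given increasing radial function with a convergent logarithmic
integral. For a log-convex function with a divergent integral, polynomials are
dense for all larger weights. So these phenomena appear as soon as the growth
allows non-density. Theorem \ref{regular} shows that, alternatively, the
gradient of $\log W$ can be kept below any given function of superpolynomial
growth. We do not propose a new density criterion. The results show that a
criterion valid for all weights cannot rest on (A) or (B).

The proof uses the polynomial $L^{-n}\Re(x_1+ix_2)^n$, which is negligible for
$x_1^2+x_2^2<L^2$ and oscillates with a large amplitude beyond that. Adding it
to a polynomial $h$ leaves $h$ almost intact near the origin and creates a fine
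net of real level sets far away. We show that there, as $n\to\infty$, the sum
behaves like a new independent variable. This allows us to move the tail of an
annihilating measure to the set where the sum is small. In this way any one
function annihilated by the measure can be approximated while the measure
survives. The removal of analytic structure by successive modifications of high
degree is in the spirit of the examples of Cole \cite{Co} and Wermer \cite{W} in
uniform algebras. The correction of moments by small remote masses, used in
section \ref{sectame}, goes back to P\'olya and Boas, see \cite{Bo}.

\medskip\noindent The material is arranged as follows:
\begin{itemize}
\item[\bf\ref{dual}:] Annihilating measures
\item[\bf\ref{circles}:] Notation for circles, cones and growth classes
\item[\bf\ref{results}:] Statements of the main results
\item[\bf\ref{secHall}:] Hall's estimate outside of a bounded set
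\item[\bf\ref{secvar}:] A polynomial as an independent variable
\item[\bf\ref{sectail}:] Moving the tail of an annihilating measure
\item[\bf\ref{sectame}:] Weights with a prescribed gradient bound
\item[\bf\ref{proofs}:] Main proofs
\item[\bf\ref{examples}:] Log-convex weights, $L^p$-spaces and further examples
\end{itemize}

\section{\bf Preliminaries}

From now on $d\geq2$. Unless stated otherwise, functions, measures and
polynomials are real. We denote by $B$ the open unit ball of $\R^d$ and by
$C_0(B)$ the space of continuous functions on $\R^d$ that vanish outside $B$.

\subsection{Annihilating measures}\label{dual}
Let $\P$ be the space of polynomials and $\P_m$ its subspace of degree at most
$m$. A measure $\mu$ is \emph{$W$-finite} if $\int Wd|\mu|<\infty$. For a closed
set $E$, the space $C_W(E)$ is defined like $C_W$, and its dual consists of the
$W$-finite measures on $E$. Hence polynomials are dense in $C_W(E)$ exactly when
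$E$ carries no non-zero $W$-finite measure $\mu\perp\P$.

We use the Hahn--Banach theorem in the following form. Let $w$ be positive and
continuous on a closed set $E$, let $\FF\subset\P$ be a subspace whose elements
are $o(w)$ at infinity on $E$, and let $\sigma$ be a finite measure with bounded
support. If
\begin{equation}\label{HB}
\Big|\int Fd\sigma\Big|\leq c\,\sup_E\frac{|F|}{w}\quad\text{for all }F\in\FF,
\end{equation}
then there is a measure $\tau$ on $E$ with $\int wd|\tau|\leq c$ and
$\sigma+\tau\perp\FF$.

\subsection{Circles, cones and growth classes}\label{circles}
Write $x=(x_1,x_2,x')$ and $r=(x_1^2+x_2^2)^{1/2}$; for $d=2$ the variable $x'$
is absent. Put
$$H_n(x)=\tfrac12\left[(x_1+ix_2)^n+(x_1-ix_2)^n\right],$$
$$K_R=\{r<R,\ |x'|<R\},\qquad \G=\{|x'|\leq r\},\qquad
\G_R=\G\setminus K_R=\G\cap\{r\geq R\}.$$
These sets are invariant under the rotations $U_\theta$ of the first two
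coordinates. The quadratic mean of $F$ over the orbit of $x$ is denoted by
$$[F](x)=\Big(\frac1{2\pi}\int_0^{2\pi}|F(U_\theta x)|^2d\theta\Big)^{1/2}.$$

Let $\psi\geq0$ be a non-decreasing function on $[0,\infty)$ such that
\begin{equation}\label{nq}
\int_1^\infty\frac{\psi(v)}{v^2}\,dv<\infty.
\end{equation}
Then the function
$$\psi^*(\rho)=\rho\int_\rho^\infty\frac{\psi(v)}{v^2}\,dv
=\int_1^\infty\frac{\psi(\rho v)}{v^2}\,dv$$
is non-decreasing, $\psi^*\geq\psi$, and $\psi^*(\rho)=o(\rho)$. In the proofs we
may replace $\psi(v)$ with the larger function $\sqrt v+\int_v^{v+1}\psi$, so we
assume that
$$\Phi(x)=e^{\psi(|x|)}$$
is a weight. We put
$$N_R(F)=\sup_{\G_R}\frac{[F]}{\Phi}.$$
A measure is called \emph{admissible} if it is $\Phi$-finite, annihilates $\P$,
and is carried by $K_R\cup\G$ for some $R$.

\section{\bf Weighted polynomial approximation}

\subsection{Main results}\label{results}

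\begin{theorem}\label{main}
Let $d\geq2$, let $\psi\geq0$ be a non-decreasing function satisfying
\eqref{nq}, and let $Y$ be an arbitrary closed subspace of $C_0(B)$. Then there
is a $C^\infty$ weight $W(x)\geq e^{\psi(|x|)}$ on $\R^d$ with the following
properties.

I) $X_W\cap C_0(B)=Y$.

II) If $Y$ has finite codimension in $C_0(B)$, then $X_W$ has the same
codimension in $C_W$.

III) $M_{W^\e}(\zeta)=\infty$ for every $\e>0$ and every
$\zeta\in\C^d\setminus\R^d$.
\end{theorem}

\begin{remark}
For any $Y\neq C_0(B)$ this disproves the analogue of (A). The example does not
depend on a delicate normalization. Polynomials are not dense in $C_{W^\e}$ for
any $0<\e\leq1$. So $W^{1/2}$ remains a counterexample after multiplication by
any power of $1+|x|$.
\end{remark}

The analogue of (B) fails in the strongest possible way.

\begin{corollary}\label{one}
For every $\psi$ as above there is a $C^\infty$ weight $W\geq e^{\psi(|x|)}$ on
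$\R^d$ that has property III) and is such that
\begin{itemize}
\item[1)] the closure of polynomials in $C_W$ has codimension one;
\item[2)] polynomials are dense in $C_W(E)$ for every closed set $E\neq\R^d$;
\item[3)] polynomials are dense in $C_{(1+|x|)W}$.
\end{itemize}
\end{corollary}

The weights in theorem \ref{main} oscillate rapidly near infinity. If the lower
bound on growth is dropped, the oscillation can be almost polynomial.

\begin{theorem}\label{regular}
Let $\omega\geq1$ be a continuous non-decreasing function on $[0,\infty)$ with
$v^n=o(\omega(v))$ for every $n$. For every closed subspace $Y\subset C_0(B)$
there is a locally Lipschitz weight $W$ on $\R^d$ with
$$|\nabla\log W(x)|\leq\omega(|x|)\quad\text{a.e.},$$
which has properties I) and II) and satisfies $M_W=\infty$ on
$\C^d\setminus\R^d$.
\end{theorem}

These statements are proved in section \ref{proofs}.

\section{\bf Lemmas and proofs}

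\subsection{Hall's estimate outside of a bounded set}\label{secHall}
We need a version of the classical Poisson estimate in which the dependence on
the size of the omitted set is explicit.

\begin{lemma}\label{gap}
Let $\varphi\geq0$ be non-decreasing and satisfy \eqref{nq}. Let $u$ be
subharmonic in $\C$, with $u(t)\leq C_u\log(2+|t|)$. If $u(t)\leq\varphi(|t|)$
for real $t$ with $|t|\geq R$, then
$$u(t)\leq C\varphi^*(R+|t|),\qquad t\in\C,$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The function $t(w)=\frac R2(w+1/w)$ maps the upper half-plane onto the
complement of the two rays. Let $\Pi_w$ be the harmonic measure of the half-plane
at $w$, and put $\rho_0=R+|t(w)|$. Then
$u(t(w))\leq\int\varphi(|t(v)|)\,d\Pi_w(v)$. We have
$$\max(|w|,1/|w|)\leq2\rho_0/R,\qquad |t(v)|\leq R\max(|v|,1/|v|).$$
Also $\Pi_w\{|v|>\lambda\}\leq C|w|/\lambda$, and the same holds after the
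inversion $w\mapsto-1/w$. Therefore $\Pi_w\{|t(v)|>\rho\}\leq C\rho_0/\rho$ and
\[
u(t(w))\leq C\sum_{l\geq0}2^{-l}\varphi(2^l\rho_0)\leq 2C\varphi^*(\rho_0).
\qedhere
\]
\end{proof}

\begin{lemma}\label{normal}
There is $C=C(d)$ such that for every polynomial $F$ and every $R\geq1$,
$$|F(\zeta)|\leq2N_R(F)\exp\left\{C\psi^*\big(C(R+|\zeta|)\big)\right\},
\qquad\zeta\in\C^d.$$
Consequently, any finite measure with bounded support can be made admissible by
adding a measure carried by $\G_R$.
\end{lemma}

\begin{proof}
Suppose that $N_R(F)\leq1$, and let $e=(1,0,y)$ with $|y|\leq1$. Consider
$t\mapsto F(tU_\theta e)$ as a polynomial with values in $L^2(d\theta/2\pi)$. The
logarithm of its norm is subharmonic and is at most $\psi(2|t|)$ for real
$|t|\geq R$. By lemma \ref{gap}, on the circle $|t|=\rho$ the norm is at most
$M=\exp\{C\psi^*(2R+2\rho)\}$.

Let $F_m$ be the homogeneous part of $F$ of degree $m$. Cauchy's inequality gives
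$[F_m](e)\leq M\rho^{-m}$. Since $F_m(U_\theta e)$ is a trigonometric polynomial
of degree at most $m$, its maximum is at most $\sqrt{2m+1}\,M\rho^{-m}$. Hence
$|F_m|\leq4^mM\rho^{-m}$ on $\G\cap\{r\leq2\}$. This set contains a cube.
Chebyshev's bound for the growth of a polynomial off an interval, applied in
each variable, together with homogeneity, yields
$|F_m(\zeta)|\leq M(C_1|\zeta|/\rho)^m$ with $C_1=C_1(d)$. Take
$\rho=2C_1|\zeta|+1$ and sum over $m$.

The last statement follows from \eqref{HB}, because
$N_R(F)\leq\sup_{\G_R}|F|/\Phi$.
\end{proof}

\subsection{A polynomial as an independent variable}\label{secvar}
The next lemma turns a bound for $F$ on the level sets of $P$ into a bound for a
polynomial in $d+1$ variables.

\begin{lemma}\label{lift}
Let $h\in\P$, $L>0$, $n>\deg h$ and $P=h+L^{-n}H_n$. For every $F\in\P$ there is
a polynomial $G(x,s)$ such that $F(x)=G(x,P(x))$ and the following holds. If
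$S=\{U_\theta x\}$ is a circle of radius $r>0$, $s\in\R$, and
\begin{equation}\label{range}
|s|+\max_S|h|\leq\frac1{25}\Big(\frac rL\Big)^n,
\end{equation}
then
$$[G(\cdot,s)](x)\leq2\max\{|F(y)|:\ y\in S,\ P(y)=s\}.$$
\end{lemma}

\begin{proof}
Put $z=x_1+ix_2$. Let $\mathcal M$ be the module over $\R[r^2,x']$ generated by
$\Re z^k$, $\Im z^k$ for $0\leq k<n$, and by $\Im z^n$. We have
$z^n=H_n+i\Im z^n$, and for $k>n$
$$z^k=2H_nz^{k-n}-z^{k-n}\bar z^n.$$
The last monomial is a power of $r^2$ times $z^l$ or $\bar z^l$, where
$l=|k-2n|<k$. These identities are homogeneous. So every $F$ can be written as
$F=F_0+H_nF_1$, where $F_0\in\mathcal M$ and either $F_1=0$ or
$\deg F_1\leq\deg F-n$. Then
$$F=F_0+L^nPF_1-L^nhF_1,$$
and both $F_1$ and $hF_1$ have smaller degree than $F$. By induction on the
degree, $F(x)=G(x,P(x))$ with $G(\cdot,s)\in\mathcal M$ for all $s$.

On $S$, as a function of the polar angle, $G(\cdot,s)$ has the form
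$$u(\theta)=\sum_{|k|<n}a_ke^{ik\theta}+b\sin n\theta.$$
Let $\|u\|$ be its norm in $L^2(d\theta/2\pi)$, and let
$\alpha_l=(l-\frac12)\pi/n$, $1\leq l\leq2n$, be the zeros of $\cos n\theta$. By
discrete orthogonality,
$$\frac1{2n}\sum_l|u(\alpha_l)|^2=\sum|a_k|^2+|b|^2\geq\|u\|^2.$$
On $S$ we have $P=h+(r/L)^n\cos n\theta$. Since $\sin\frac1{20}>\frac1{25}$,
condition \eqref{range} shows that $P-s$ vanishes at some angle $\theta_l$ with
$|\theta_l-\alpha_l|\leq1/(20n)$. The arcs between $\theta_l$ and $\alpha_l$ are
disjoint and $\|u'\|\leq n\|u\|$. Therefore
$$\frac1{2n}\sum_l|u(\theta_l)-u(\alpha_l)|^2
\leq\frac1{40n^2}\int_0^{2\pi}|u'|^2d\theta\leq\frac{\pi}{20}\|u\|^2
\leq\frac14\|u\|^2.$$
It follows that $\|u\|\leq2\max_l|u(\theta_l)|$. At the angles $\theta_l$ we have
$P=s$, and hence $u=F$.
\end{proof}

We will apply this to polynomials with $|F|\leq\Phi+|P|^j$. The resulting
functions $G$ satisfy
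\begin{equation}\label{Gbound}
[G(\cdot,s)](x)\leq2\big(\Phi(x)+|s|^j\big)
\end{equation}
in a region that increases with $n$.

\begin{lemma}\label{affine}
Fix $L\geq1$ and $j\geq1$. Let $\GG=\GG(L,j)$ be the set of polynomials $G(x,s)$
that satisfy \eqref{Gbound} for all $x\in\G_{2L}$ and real $|s|\leq r^2$. Then
$\GG$ is locally bounded in $\C^{d+1}$.

Suppose that $j=1$, that $G$ is a locally uniform limit of elements of $\GG$, and
that $G$ satisfies \eqref{Gbound} for all $x\in\G_L$ and all $s\in\R$. Then
$G(x,s)=G(x,0)+cs$, where $c$ is a constant and $|c|\leq2$.
\end{lemma}

\begin{proof}
For $G\in\GG$ and real $s$ we have
$N_{2L+\sqrt{|s|}}(G(\cdot,s))\leq2(1+|s|^j)$. By lemma \ref{normal},
\begin{equation}\label{growthG}
\log|G(\zeta,s)|\leq\log(4+4|s|^j)+C\psi^*\big(C(2L+\sqrt{|s|}+|\zeta|)\big),
\qquad\zeta\in\C^d,\ s\in\R.
\end{equation}
The right-hand side is at most $C'(1+|\zeta|+\sqrt{|s|})$. Lemma \ref{gap} in the
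variable $s$ extends the last bound, with a larger constant, to all $s\in\C$.
This proves local boundedness. It also shows that any limit $G$ has order at most
$1/2$ in $s$. By \eqref{growthG}, $G$ has zero exponential type in $\zeta$ for
each real $s$.

Recall the Phragm\'en--Lindel\"of theorem: an entire function of zero exponential
type, scalar or with values in a Hilbert space, which is $O(|t|^m)$ on $\R$, is a
polynomial of degree at most $m$. Apply it to
$s\mapsto G(U_\theta x,s)\in L^2(d\theta/2\pi)$, $x\in\G_L$. We obtain
$\partial_s^2G=0$ for $x\in\G_L$, and hence for all $x$. So
$G(x,s)=G(x,0)+sG_1(x)$. Letting $s\to\infty$ in \eqref{Gbound} gives
$[G_1]\leq2$ on $\G_L$.

The function $G_1=G(\cdot,1)-G(\cdot,0)$ has zero exponential type. For $x\in\G$
the $L^2$-valued function $t\mapsto G_1(tU_\theta x)$ is bounded on $\R$ and
therefore constant. Thus $G_1=G_1(0)$ on $\G$, and hence everywhere.
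\end{proof}

\subsection{Moving the tail of an annihilating measure}\label{sectail}
The following statement is the main step of the construction.

\begin{lemma}\label{key}
Let $R\geq1$ and $\delta>0$. Let $\mu_1,\dots,\mu_N$ be admissible measures
carried by $K_R\cup\G$, with $\int_{\G_R}\Phi\,d|\mu_i|\leq\delta$. Let $f$ be a
continuous function with support in $K_R$ and let $j\geq1$. Assume that either
\begin{itemize}
\item[a)] $j=1$ and $\int fd\mu_i=0$ for all $i$, or
\item[b)] $f=0$.
\end{itemize}
Then there exist $L>R$ and $0<\eta<1$ with the following property. Let $h$ be any
polynomial with $|h-f|\leq\eta$ on $K_L$, and put $P_n=h+L^{-n}H_n$. For all
large $n$ there are measures $\tau_i$ on $\G_R$ such that
$$\mu_i|_{K_R}+\tau_i\perp\P\qquad\text{and}\qquad
\int\big(\Phi+|P_n|^j\big)\,d|\tau_i|\leq14\delta.$$
\end{lemma}

\begin{proof}
\emph{Choice of $L$.} For a continuous probability density $\chi$ with respect to
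$d\theta/2\pi$ put
$$\mathcal Ag(x)=\frac1{2\pi}\int_0^{2\pi}g(U_\theta x)\chi(\theta)\,d\theta.$$
The operator $\mathcal A$ preserves $\P$, and $|\mathcal Ag|\leq\|\chi\|_2[g]$.
By lemma \ref{normal}, the polynomials with $N_R(g)\leq1$ are equicontinuous on
$K_R$. So we can choose $\chi$, concentrated near $\theta=0$, such that
$$\Big|\int_{K_R}(g-\mathcal Ag)\,d\mu_i\Big|\leq\delta N_R(g)
\quad\text{for all }g\in\P\text{ and all }i.$$
After that choose $L>R$ such that
$\|\chi\|_2\int_{\G_L}\Phi\,d|\mu_i|\leq\delta$ for all $i$.

Suppose that a polynomial $g$ satisfies
\begin{equation}\label{gcond}
N_R(g)\leq4\qquad\text{and}\qquad|g|\leq4\Phi\ \text{ on }\G_R\setminus\G_L.
\end{equation}
Since $\mu_i$ annihilates $\mathcal Ag$,
$$\int_{K_R}g\,d\mu_i=\int_{K_R}(g-\mathcal Ag)\,d\mu_i
-\int_{\G_R\setminus\G_L}\mathcal Ag\,d\mu_i-\int_{\G_L}\mathcal Ag\,d\mu_i.$$
Each term is at most $4\delta$ in modulus. Thus \eqref{gcond} implies
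\begin{equation}\label{twelve}
\Big|\int_{K_R}g\,d\mu_i\Big|\leq12\delta.
\end{equation}

\emph{Choice of $\eta$.} By lemma \ref{affine} there is $C_2\geq2$ such that
$|\partial_sG(x,s)|\leq C_2$ for all $G\in\GG(L,j)$, $x\in K_L$ and $|s|\leq1$.
Choose $\eta$ so that $C_2\eta\leq1$ and $C_2\eta\,|\mu_i|(K_R)\leq\delta$ for
all $i$. Note that neither $L$ nor $\eta$ depends on $h$.

\emph{Passage to the limit.} Fix $h$ and suppose that the conclusion fails for
infinitely many $n$. By \eqref{HB}, for some $\mu=\mu_i$ and along a subsequence
there are polynomials $F_n$ with
\begin{equation}\label{contra}
|F_n|\leq\Phi+|P_n|^j\ \text{ on }\G_R,\qquad
\Big|\int_{K_R}F_n\,d\mu\Big|>14\delta.
\end{equation}
Write $F_n(x)=G_n(x,P_n(x))$ as in lemma \ref{lift}. Then $G_n$ satisfies
\eqref{Gbound} whenever $x\in\G_R$ and \eqref{range} holds.

On $\G_L$ we have $|h|\leq Cr^{\deg h}$. Hence, for large $n$, condition
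\eqref{range} holds simultaneously for all $x\in\G_{2L}$ and $|s|\leq r^2$, so
that $G_n\in\GG(L,j)$. Passing to a subsequence, we may assume that $G_n\to G$
locally uniformly. For any fixed $x\in\G$ with $r>L$ and any fixed real $s$,
condition \eqref{range} also holds for large $n$. Therefore $G$ satisfies
\eqref{Gbound} for all $x\in\G_L$ and all $s\in\R$.

Next, $P_n\to h$ pointwise on $K_L$ and uniformly on $K_R$. Thus
$F_n(x)\to G(x,h(x))$ in the same sense. Put
$$D(x)=G(x,h(x))-G(x,0).$$
We claim that
\begin{equation}\label{Dsmall}
|D|\leq1\ \text{ on }\G_R\setminus\G_L,\qquad
\Big|\int_{K_R}D\,d\mu\Big|\leq\delta.
\end{equation}
In case b) this holds because $|D|\leq C_2\eta$ on $K_L$. In case a), lemma
\ref{affine} gives $D=ch$ with $|c|\leq2$. Here $|h|\leq\eta$ on
$\G_R\setminus\G_L$, and $\int_{K_R}h\,d\mu=\int_{K_R}(h-f)\,d\mu$. So
\eqref{Dsmall} holds again.

By \eqref{contra}, $|G(x,h(x))|\leq\Phi+1$ on $\G_R\setminus\G_L$. Hence
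$|G(\cdot,0)|\leq3\Phi$ on this set. On $\G_L\setminus\G_{2L}$ we have
$[G(\cdot,0)]\leq2\Phi$. Both sets are bounded, so the polynomials
$g_n=G_n(\cdot,0)$ converge to $G(\cdot,0)$ uniformly on them. On $\G_{2L}$ we
have $[g_n]\leq2\Phi$. Consequently $g_n$ satisfies \eqref{gcond} for large $n$.
By \eqref{twelve} and \eqref{Dsmall},
$$\lim_n\Big|\int_{K_R}F_n\,d\mu\Big|
=\Big|\lim_n\int_{K_R}g_n\,d\mu+\int_{K_R}D\,d\mu\Big|\leq13\delta,$$
which contradicts \eqref{contra}.
\end{proof}

\subsection{Weights with a prescribed gradient bound}\label{sectame}
This section is needed only for theorem \ref{regular}. Let $\omega$ be as in that
theorem, and let $\varrho(x,y)$ be the infimum of $\int\omega(|x|)\,|dx|$ over
paths from $x$ to $y$. Call a positive function $V$ \emph{tame} if
$|\log V(x)-\log V(y)|\leq\varrho(x,y)$ for all $x,y$. Put
$$\Omega_R(x)=\exp\varrho(x,K_R).$$
This weight equals $1$ on $K_R$ and grows faster than any exponential.

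\begin{lemma}\label{tame}
Let $V\geq1$ be tame, with $V=O(|x|^m)$ at infinity. Let $\mu_1,\dots,\mu_N$ be
linearly independent finite measures on $K_R$ that annihilate $\P_m$. Let $f$ be
continuous with support in $K_R$, and suppose that $\int fd\mu_i=0$ for all $i$.
Fix $\delta>0$ and a compact set $E\subset\C^d$.

Then there is $\eta>0$ such that for every $h\in\P$ with
$|h-f|\leq\eta\Omega_R$ one can find a polynomial $P$, an integer $n>m$, a tame
function $V'$, and compactly supported measures $\tau_i$ outside $K_R$ such that
\begin{itemize}
\item[1)] $|P-h|\leq1$ on $E$;
\item[2)] $V'\geq\max(V,\,c|x|^m,\,|P-f|)$ for some $c>0$, $V'=V$ on $K_R$, and
$V'=O(|x|^n)$;
\item[3)] $\mu_i+\tau_i\perp\P_n$ and $\int V'd|\tau_i|\leq\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix polynomials $q_i$ biorthogonal to the measures $\mu_i$. Given $h$, take $n$
larger than $m$, $\deg h$ and all $\deg q_i$, and put
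$$P=h+cH_n-\sum_i\Big(\int(h+cH_n)\,d\mu_i\Big)q_i.$$
Then $\int Pd\mu_i=0$. Note that $|\int hd\mu_i|\leq\eta\|\mu_i\|$. If $\eta$ is
small, and $c>0$ is small depending on $h$ and $n$, then 1) holds and the
function $v=\max(c|x|^m,|P-f|)$ satisfies $v\leq\Omega_R$. Define
$$V'(x)=\max\Big\{V(x),\ \sup_yv(y)e^{-\varrho(x,y)}\Big\}.$$
This function is tame. For $x\in K_R$ the supremum is at most $1$, so $V'=V$
there.

Let $|x|$ be large. If $|y-x|\leq|x|^{-n}$, then $v(y)\leq C(|x|^m+|P(x)|)$.
Otherwise $\varrho(x,y)\geq|x|^{-n}\omega(|x|/2)\geq|x|$, and also
$\varrho(x,y)\geq|y|-|x|$. In that case $\varrho(x,y)\geq|y|/2$ and
$v(y)e^{-\varrho(x,y)}\leq C$. Thus
$$V'=O(|x|^m+|P|),$$
which completes 2).

We claim that any polynomial $F=O(V')$ belongs to $\P_m+\R P$. Clearly
$\deg F\leq n$. The form $H_n$ is a product of $n$ non-proportional real linear
forms. If exactly one of them vanishes at a unit vector $\xi$, then $H_n$ changes
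sign at $\xi$. So $P$ has real zeros $x_l\to\infty$ with $x_l/|x_l|\to\xi$, and
$F(x_l)=O(|x_l|^m)$. If $\deg F>m$, the leading form of $F$ vanishes at all such
$\xi$, and is therefore divisible by $H_n$. Hence $\deg F=n$ and $\deg(F-aP)<n$
for some $a\in\R$. The same argument applied to $F-aP$ shows that
$F-aP\in\P_m$.

It follows that each $\mu_i$ annihilates all polynomials that are $O(V')$. The
sets
$$\{F\in\P_n:\ |F|\leq V'\text{ for }2R\leq|x|\leq T\},\qquad T>2R,$$
are compact and decrease with $T$, and their intersection consists of such
polynomials. So for large $T$ we have $|\int Fd\mu_i|\leq\delta$ on this set. Now
3) follows from \eqref{HB}.
\end{proof}

\subsection{Main proofs}\label{proofs}

\begin{proof}[Proof of theorem \ref{main}]
Choose linearly independent finite measures $\sigma_1,\sigma_2,\dots$ on $B$,
finitely or countably many, whose common kernel in $C_0(B)$ is $Y$. If there are
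finitely many, fix $e_i\in C_0(B)$ biorthogonal to them. We construct $W$
together with $W$-finite measures $\mu_i\perp\P$ such that $\mu_i|_B=\sigma_i$.

Consider the following countable list of tasks:
\begin{itemize}
\item[(T1)] a function $g$ from a fixed countable dense subset of $Y$;
\item[(T2)] only if $Y$ has finite codimension: a function $g$ from a fixed
countable set of compactly supported functions, dense in $C_0(\R^d)$;
\item[(T3)] an index $l\in\{1,\dots,d\}$.
\end{itemize}
Assign a task to each $k=1,2,\dots$ so that every task occurs infinitely often.

At the beginning of step $k$ we have a weight $W_k\geq\Phi$, equal to $\Phi$
outside a compact set, and finitely many admissible measures $\mu_i^k$ with
$\mu_i^k|_B=\sigma_i$. We start with $W_1=\Phi$. By lemma \ref{normal}, each
$\sigma_i$ has an admissible extension. In the case of finite codimension we
introduce all of them at the first step. Otherwise we introduce the $k$-th one at
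the beginning of step $k$.

\emph{Step $k$.} Put $\delta=2^{-k}$. Choose $R=R_k\geq2k$, larger than the
previous radius, such that
\begin{itemize}
\item $W_k=\Phi$ outside $K_R$;
\item the measures are carried by $K_R\cup\G$, and
$\int_{\G_R}\Phi\,d|\mu_i^k|<\delta$;
\item $K_R$ contains the support of $g$, if the task is (T1) or (T2).
\end{itemize}

First we make a small adjustment, which is needed only for corollary \ref{one}.
Let $\Delta_k=K_{R_k}\setminus K_{R_{k-1}}$ for $k>1$, and
$\Delta_1=K_{R_1}\setminus B$. By lemma \ref{normal} there is an admissible
measure $\lambda$ which is the sum of Lebesgue measure on $\Delta_k$ and a
measure on $\G_R$. Replace $\mu_1^k$, if it is present, with $\mu_1^k+t\lambda$.
Here $t$ is so small that $\int W_k\,d|t\lambda|\leq2^{-k}$ and the above
conditions persist. Avoiding countably many values of $t$, we ensure that the
support of the new measure contains the interior of $\Delta_k$.

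Now apply lemma \ref{key} with
\begin{align*}
&f=kg,\quad j=1&&\text{for (T1)},\\
&f=k\Big(g-\sum_i\Big(\int g\,d\mu_i^k\Big)e_i\Big),\quad j=1&&\text{for (T2)},\\
&f=0,\quad j=k&&\text{for (T3)}.
\end{align*}
It provides $L$ and $\eta$. For (T1) and (T2) choose $h$ by the Weierstrass
theorem. For (T3) put
$$E_k=\{\zeta\in\C^d:\ |\zeta|\leq k,\ |\Im\zeta_l|\geq1/k\},$$
and let $h$ be a Taylor polynomial of $\frac\eta2\cos(Ax_l)$. Choosing first $A$
and then the degree large, we get $|h|\leq\eta$ on $K_L$ and $|h|\geq2k+1$ on
$E_k$.

Let $P=P_n$ and $\tau_i^k$ be given by lemma \ref{key} for a large $n$. Since
$L>2k$, we have $L^{-n}H_n\to0$ on $E_k$. So in case (T3) we may also assume that
$|P|\geq2k$ on $E_k$. Put
$$W_{k+1}=\max\Big(W_k,\ \Big|\frac{P-f}2\Big|^j\Big),\qquad
\mu_i^{k+1}=\mu_i^k|_{K_R}+\tau_i^k.$$
On $K_R$ we have $|P-f|\leq\eta+1\leq2$, so $W_{k+1}=W_k$ there. On $\G_R$ we have
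$W_{k+1}\leq\Phi+|P|^j$, so that
\begin{equation}\label{tails}
\int W_{k+1}\,d|\tau_i^k|\leq14\cdot2^{-k}.
\end{equation}
The new measures are admissible, and $W_{k+1}=\Phi$ near infinity because $\Phi$
outgrows $|P|^j$. This completes the step.

\emph{The limit.} On $K_{R_k}$ the weight does not change from step $k$ on, and
the measures do not change after the adjustment at step $k$. Hence the $W_k$
increase to a weight $W\geq\Phi$, and the measures stabilize locally to measures
$\mu_i$ with $\mu_i|_B=\sigma_i$. By \eqref{tails}, for all large $k$,
$$\int_{\Delta_{k+1}}W\,d|\mu_i|\leq15\cdot2^{-k}.$$
So $\mu_i$ is $W$-finite. For every polynomial $F$,
$$\int_{K_{R_k}}F\,d\mu_i=-\int F\,d\tau_i^k\longrightarrow0,$$
so $\mu_i\perp\P$. Because of the adjustments, the support of $\mu_1$ contains
$\R^d\setminus B$.

If step $k$ treats (T1) or (T2), then $\|P/k-f/k\|_W\leq2/k$. Each task occurs
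infinitely often, so (T1) gives $Y\subset X_W$. Conversely, any function in
$X_W\cap C_0(B)$ is annihilated by every $\mu_i$, hence by every $\sigma_i$, and
so belongs to $Y$. This proves I).

In (T2) we have $\int g\,d\mu_i^k=\int g\,d\mu_i$. Thus
$$g-\sum_i\Big(\int g\,d\mu_i\Big)e_i\in X_W$$
for a dense set of $g\in C_W$, and by continuity for all $g\in C_W$. So $X_W$ is
the common kernel of the measures $\mu_i$. This proves II).

Let $\zeta\notin\R^d$, say $\Im\zeta_l\neq0$. For arbitrarily large $k$, task
(T3) gives a polynomial $Q=P/2$ with $|Q|\leq W^{1/k}$ and $|Q(\zeta)|\geq k$.
This proves III).

Finally, replace $W$ with a $C^\infty$ function between $W$ and $2W$. None of the
three properties is affected.
\end{proof}

\begin{proof}[Proof of corollary \ref{one}]
Apply the construction with $Y=\{f\in C_0(B):\int f\,dx=0\}$, taking Lebesgue
measure on $B$ as $\sigma_1$. By II), every $W$-finite annihilating measure is a
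multiple of $\mu=\mu_1$, which gives 1). The support of $\mu$ is the whole of
$\R^d$, which gives 2).

If 3) were false, then $\mu$ would be $(1+|x|)W$-finite. Then $x_1\mu$ would be a
$W$-finite annihilating measure. But $x_1\mu$ is not a multiple of $\mu$ on $B$.
\end{proof}

\begin{proof}[Proof of theorem \ref{regular}]
We use the same list of tasks. Now, at the beginning of step $k$, the function
$W_k\geq1$ is tame and $O(|x|^{m_k})$, while the measures $\mu_i^k$ have compact
support, equal $\sigma_i$ on $B$, and annihilate $\P_{m_k}$. We start with
$W_1=1$ and $m_1=0$. A new measure is introduced by adding to $\sigma_i$ finitely
many atoms outside $B$ that cancel its moments up to order $m_k$. The adjustment
by $t\lambda$ is omitted.

Choose $R=R_k\geq k$, larger than the previous radius, so that $K_R$ contains the
supports of the measures and of $f$, where $f$ is defined as before. Apply lemma
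\ref{tame} with $V=W_k$, $m=m_k$, $\delta=2^{-k}$, and with $E=E_k$ for (T3),
$E=\emptyset$ otherwise. For (T1) and (T2) the polynomial $h$ exists because
polynomials are dense in $C_{\Omega_R}$, by proposition \ref{qa} below with
$\psi(v)=v$. For (T3) we again use Taylor polynomials of $\frac\eta2\cos(Ax_l)$.
They converge in $C_{\Omega_R}$, since they are dominated by a multiple of
$\cosh(A|x|)=o(\Omega_R)$. Put
$$W_{k+1}=V',\qquad m_{k+1}=n,\qquad\mu_i^{k+1}=\mu_i^k+\tau_i.$$

The limit $W$ is finite and tame. It is a weight, because
$W\geq c_k|x|^{m_k}$ and $m_k\to\infty$. The measures $\tau_i$ added at step $k$
are supported in $K_{R_{k+1}}$, where $W=W_{k+1}$. So $\mu_i^k$ converges in the
norm of $C_W^*$ to a measure $\mu_i$. Every polynomial is annihilated by
$\mu_i^k$ for all large $k$, hence $\mu_i\perp\P$. At each step $|P-f|\leq W$, and
the required properties follow exactly as in the proof of theorem \ref{main}.
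\end{proof}

\section{\bf Examples and corollaries}\label{examples}

\subsection{Log-convex weights}
Condition \eqref{nq} cannot be relaxed. Suppose that $\psi\geq0$ is continuous
and non-decreasing, $\psi(e^t)$ is convex, and the integral in \eqref{nq}
diverges. Then polynomials are dense on $\R$ for the weight $e^{\psi(|t|)}$, by a
theorem of Carleson \cite{Ca}; see also \cite[Theorem 5.1]{P}. The following
consequence is well known, cf.\ \cite{N,dJ}.

\begin{proposition}\label{qa}
For such $\psi$, polynomials are dense in $C_W$ for every weight $W$ on $\R^d$
that satisfies $W\geq ce^{\psi(|x|)}$ with some $c>0$.
\end{proposition}

\begin{proof}
Let $\mu\perp\P$ be $W$-finite, and let $\xi$ be a unit vector. The image of $\mu$
under $x\mapsto\xi\cdot x$ is $e^{\psi(|t|)}$-finite and annihilates polynomials.
So it is zero. Hence the Fourier transform of $\mu$ vanishes on every line through
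the origin, and $\mu=0$.
\end{proof}

For a log-convex lower bound $\psi$ we thus obtain a complete alternative. If the
logarithmic integral diverges, polynomials are dense for all weights above
$e^{\psi(|x|)}$. If it converges, every closed subspace of $C_0(B)$ is cut out by
$X_W$ for some such weight.

\subsection{Approximation in $L^p$}
In the proof of (B), discreteness is derived from the fact that polynomials have
codimension one in $L^1(|\mu|)$ for an extreme annihilating measure $\mu$; see
\cite[Lemma 4.2]{P}. This is the step that breaks down in several variables.

\begin{corollary}
For $d\geq2$ and $1\leq p<\infty$ there is a positive measure $\nu$ with finite
moments and support $\R^d$, having a smooth positive density on $B$, such that
the closure of polynomials in $L^p(\nu)$ has codimension one.
\end{corollary}

\begin{proof}
Take $W$ and $\mu$ from the proof of corollary \ref{one} and put
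$\nu=W^{1-p}|\mu|$. Then $W\in L^p(\nu)$. Let $q$ be the conjugate exponent. If
$g\in L^q(\nu)$ annihilates polynomials, then $g\nu$ is $W$-finite by H\"older's
inequality, and so is a multiple of $\mu$. On the other hand,
$|d\mu/d\nu|=W^{p-1}$ belongs to $L^q(\nu)$.
\end{proof}

\subsection{Further examples}
With $Y=\{0\}$, theorem \ref{main} gives a weight for which no non-zero function
supported in $B$ can be approximated, as in the non-dense case on the line.
Nevertheless there is no bounded evaluation at any non-real point. Other choices
of $Y$ give weights for which the approximable functions in $C_0(B)$ are exactly
the radial ones, or exactly the multiples of one prescribed function.

\subsection{Regular weights}
On the line, Borichev and Sodin \cite{BS} obtain a criterion in terms of harmonic
measure on systems of intervals whose lengths decay at most polynomially. The
weights in theorem \ref{regular} change by a bounded factor on balls whose radii
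decay only slightly faster than all powers of $|x|$. Taking
$Y=\{f:\int f\,dx=0\}$ in that theorem, we see that (A) fails for them. So does
(B), since polynomials are then dense on every closed set that does not contain
$B$. Hence no superpolynomial bound on $\nabla\log W$ can restore either
principle. Our examples do not decide what happens under a polynomial bound.

\begin{thebibliography}{99}

\bibitem{A} N.~I.~Akhiezer, \emph{On the weighted approximation of continuous
functions by polynomials on the entire real axis}, Uspekhi Mat. Nauk 11 (1956),
no.~4, 3--43.

\bibitem{BT} C.~Berg and M.~Thill, \emph{Rotation invariant moment problems},
Acta Math. 167 (1991), 207--227.

\bibitem{Be} S.~Bernstein, \emph{Le probl\`eme de l'approximation des fonctions
continues sur tout l'axe r\'eel et l'une de ses applications}, Bull. Soc. Math.
France 52 (1924), 399--410.

\bibitem{Bo} R.~P.~Boas, \emph{The Stieltjes moment problem for functions of
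bounded variation}, Bull. Amer. Math. Soc. 45 (1939), 399--404.

\bibitem{BS} A.~Borichev and M.~Sodin, \emph{Krein's entire functions and the
Bernstein approximation problem}, Illinois J. Math. 45 (2001), 167--185.

\bibitem{dB} L.~de Branges, \emph{The Bernstein problem}, Proc. Amer. Math. Soc.
10 (1959), 825--832.

\bibitem{Ca} L.~Carleson, \emph{On Bernstein's approximation problem}, Proc. Amer.
Math. Soc. 2 (1951), 953--961.

\bibitem{Co} B.~J.~Cole, \emph{One-point parts and the peak point conjecture},
Ph.D. thesis, Yale University, 1968.

\bibitem{H} T.~Hall, \emph{Sur l'approximation polyn\^omiale des fonctions
continues d'une variable r\'eelle}, Neuvi\`eme Congr\`es des Math\'ematiciens
Scandinaves (1938), 367--369.

\bibitem{dJ} M.~de Jeu, \emph{Determinate multidimensional measures, the extended
Carleman theorem and quasi-analytic weights}, Ann. Probab. 31 (2003), 1205--1227.

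\bibitem{KP} D.~P.~Kimsey and M.~Putinar, \emph{Moment indeterminateness: the
Marcel Riesz variational principle}, arXiv:2307.16018.

\bibitem{K} P.~Koosis, \emph{The Logarithmic Integral I}, Cambridge University
Press, 1988.

\bibitem{L} D.~S.~Lubinsky, \emph{A survey of weighted approximation for
exponential weights}, arXiv:math/0701099.

\bibitem{M} S.~N.~Mergelyan, \emph{Weighted approximations by polynomials},
Uspekhi Mat. Nauk 11 (1956), no.~5, 107--152.

\bibitem{N} L.~Nachbin, \emph{Elements of Approximation Theory}, Van Nostrand,
1967.

\bibitem{P} A.~Poltoratski, \emph{Bernstein's problem on weighted polynomial
approximation}, arXiv:1110.2540.

\bibitem{PS} M.~Putinar and K.~Schm\"udgen, \emph{Multivariate determinateness},
arXiv:0810.0840.

\bibitem{S} K.~Schm\"udgen, \emph{On determinacy notions for the two dimensional
moment problem}, Ark. Mat. 29 (1991), 277--284.

\bibitem{W} J.~Wermer, \emph{Polynomially convex hulls and analyticity}, Ark. Mat.
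20 (1982), 129--135.

\end{thebibliography}

\end{document}
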